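\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{When does the $O(4)$ critical region shrink along the chiral phase boundary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the size of the $O(4)$ critical region along the second-order chiral phase boundary of the two-flavor quark--meson model. At large $N_c$, with the static meson fluctuations kept to all orders, the scaling windows in reduced temperature are universal multiples of $t_G\propto(Z-Z_t)^2/Z^3$. Here $Z(\mu)$ is the spatial meson wave function renormalization, which we give in closed form, and $Z_t=1-m_\sigma^2/4M^2$ is fixed by the vacuum sigma and quark masses. The windows shrink monotonically with chemical potential if and only if $Z(0)\le3Z_t$. For a heavier sigma meson they pass through a single maximum, and for $m_\sigma\ge2M$ they grow throughout the range in which the expansion is controlled. These statements hold at every order of a fit with scaling corrections. For any $N_c$, at a distance $\Delta$ from an ordinary tricritical point, the windows close as $\Delta^2|\ln\Delta|^{-16/17}$ in temperature and as $\Delta^{5/4}|\ln\Delta|^{-10/17}$ in pion mass.
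\end{abstract}

\maketitle

\section{Introduction}

Quantum chromodynamics (QCD) with two massless flavors may restore chiral symmetry through a second-order transition of the three-dimensional $O(4)$ class \cite{PW}. Universality then fixes the critical exponents. It does not fix the range of temperatures and quark masses in which they can be seen. At vanishing chemical potential this range has been examined on the lattice \cite{HotQCD,Goswami}, with the functional renormalization group (fRG) \cite{Braun}, and in chiral models \cite{Almasi}.

Less is known at finite density. Critical regions around the tricritical point (TCP) and the critical endpoint were mapped through susceptibilities in \cite{SW}, and a mean-field study of the deconfinement critical point found a region that shrinks with density \cite{Szymanski}. The most detailed study of the $O(4)$ line is that of Yin \cite{Yin}. He solved the quark--meson (QM) model numerically in the local potential approximation (LPA) and in LPA$'$, and located the points at which effective exponents leave their critical values. He found that the leading-order (LO) and next-to-leading-order (NLO) windows shrink at large chemical potential, and concluded that this is a property of two-flavor chiral transitions. The calculation used one parameter set for each truncation. It gave no law for the shrinking and left the TCP open.

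Several analytic arguments bear on this question. Kogut, Stephanov and Strouthos showed that the critical region of a Yukawa theory is suppressed by a power of the number of fermion species \cite{KSS}. Hatta and Ikeda used the Ginzburg criterion to argue that critical regions are small near the TCP, where the quartic coupling vanishes \cite{HI}. Their argument treats the gradient coefficient as a constant. However, the quark loop lowers the gradient and quartic coefficients together \cite{Nickel}, and in the QM model they vanish at the same point if $m_\sigma=2M$ \cite{CBS}. A decreasing gradient coefficient also underlies the moat regime \cite{FPR,RY}. It is known to enhance fluctuations near Lifshitz points, in dense QCD \cite{PRTV} as well as in superconductors \cite{KCB} and polymer blends \cite{Schwahn}. Two effects therefore compete along the phase boundary. To our knowledge, their balance has not been determined.

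In this work we determine it in a limit that needs no truncation of the static meson fluctuations. We obtain the windows of \cite{Yin} in closed form along the boundary, up to universal factors that do not depend on $\mu$. This yields a necessary and sufficient condition for monotonic shrinking, and shows that shrinking is not a general property of the model. We also derive how the windows close at the TCP for any $N_c$, using the known tricritical renormalization group \cite{SAS,LS,Gaite}.

Section~\ref{sec:model} introduces the model and the limit. Section~\ref{sec:exp} expresses the effective exponents through two scales, and Sec.~\ref{sec:boundary} follows these scales along the boundary. Scaling corrections are treated in Sec.~\ref{sec:sub}, and we conclude in Sec.~\ref{sec:sum}. The appendices contain the loop integrals and the proofs of the inequalities.

\section{Quark--meson model at large $N_c$}
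\label{sec:model}

The Euclidean action for $N_f=2$ quark flavors and the mesons $\phi=(\sigma,\bm\pi)$ is
\begin{align}
S=\int_x\Big\{&\bar q\big[\gamma_\mu\partial_\mu-\gamma_0\mu+g(\sigma+i\gamma_5\bm\tau\cdot\bm\pi)\big]q\nonumber\\
&+\frac{Z_b}{2}(\partial_\mu\phi)^2+\frac{r_b}{2}\phi^2+\frac{\lambda_b}{4}(\phi^2)^2-c\sigma\Big\}.
\end{align}
Here $\mu=\mu_B/3$ for three colors, and $2g$ is the Yukawa coupling of \cite{Yin}. We fix the bare parameters in the vacuum at $c=0$. The minimum lies at $\sigma=f$, the quark mass is $M=gf$, the pion wave function renormalization at zero momentum is one, and the sigma curvature mass is $m_\sigma$. For small $c$ the vacuum pion mass obeys $c=fm_\pi^2$. We define
\begin{equation}
y=\frac{N_cN_fg^2}{4\pi^2},\quad x=\frac{m_\sigma^2}{2yM^2},\quad Z_t=1-\frac{m_\sigma^2}{4M^2},
\end{equation}
so that $Z_t=1-xy/2$.

We take $N_c\to\infty$ at fixed $y$, $M$ and $m_\sigma$. The number of meson components stays four. After the quarks are integrated out, the action is $g^{-2}$ times a fixed functional of $g\phi$. Thus $g^2\propto1/N_c$ counts meson loops.

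The values $M=300$~MeV, $f\simeq92$~MeV and $N_c=3$ give $y\simeq1.6$. We consider the range
\begin{equation}
y\ge1.2,\qquad y\ln(1+x)\le2 .
\label{range}
\end{equation}
It includes every $m_\sigma\le2M$, and for the above values it extends to $m_\sigma\simeq845$~MeV.

For static fields, the free energy density at leading order is
\begin{equation}
\frac Z2(\nabla\phi)^2+\frac r2\phi^2+\frac{\lambda_4}{4}(\phi^2)^2+\frac{\lambda_6}{6}(\phi^2)^3-c\sigma+\cdots .
\label{GL}
\end{equation}
Let $z=\mu/2\pi T$ and $P(z)=\mathrm{Re}\,\psi(\frac12+iz)$, where $\psi$ is the digamma function. Appendix~\ref{app:loops} gives
\begin{align}
r&=\frac{2\pi^2y}{3}\Big(T^2+\frac{3\mu^2}{\pi^2}-T_0^2\Big),\label{r}\\
Z&=1+y\Big[\ln\frac{M}{4\pi T}-P(z)\Big],\label{Z}\\
\lambda_4&=2g^2(Z-Z_t),\label{l4}\\
\lambda_6&=-\frac{g^4y}{16\pi^2T^2}P''(z),\label{l6}
\end{align}
with $T_0^2=3M^2(1+x)/2\pi^2$. Equation~\eqref{l4} is the relation between the quartic and gradient terms found in \cite{Nickel,CBS}.

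The quark-loop action has known instabilities at large fields and large momenta \cite{CBS}. As usual, we regard the model as an effective theory with the meson modes restricted below these scales. This restriction enters only through meson loops of relative order $g^2$.

Our analysis is local and applies wherever the transition is continuous and homogeneous. We take one input from the numerical mean-field phase diagram \cite{Skokov,CBS}: no disconnected minimum preempts the line $r=0$ before $\lambda_4$ or $Z$ vanishes. Near $\mu=0$ this input is not needed, see Appendix~\ref{app:loops}.

\section{Effective exponents at finite chemical potential}
\label{sec:exp}

\subsection{Definition of the windows}

Let $t=(T-T_c)/T_c$ at fixed $\mu$, where $T_c$ is the true critical temperature. Following \cite{Yin}, we use the slopes of the order parameter $\sigma_0$ and the correlation length $\xi$,
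\begin{equation}
\beta_{\rm eff}=\frac{d\ln\sigma_0}{d\ln|t|},\quad
\nu_{\rm eff}=-\frac{d\ln\xi}{d\ln t},\quad
\frac1{\delta_{\rm eff}}=\frac{d\ln\sigma_0}{d\ln c}.
\end{equation}
The first two are taken at $c=0$, below and above $T_c$ respectively, and the third is taken at $t=0$. The windows $t_\beta$, $t_\nu$ and $m_\delta$ are the smallest values of $|t|$ or $m_\pi$ at which these slopes differ from the $O(4)$ exponents by a fraction $\epsilon$, for example $1\%$.

\subsection{Critical behavior}

Meson loops cannot be expanded in $g^2$ close to $T_c$, because the static modes become massless. We separate these modes by dimensional reduction \cite{KSS,BN}. The quarks, the nonstatic mesons and the static mesons with momenta of order $T$ are all infrared safe. Integrating them out gives a local action of the form \eqref{GL}, with coefficients changed at relative order $g^2$. In terms of $\varphi=\sqrt{Z/T}\,\phi$ it reads
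\begin{align}
S_3=\int d^3x\Big\{&\frac12(\nabla\varphi)^2+\frac{r}{2Z}\varphi^2+\frac u4(\varphi^2)^2\nonumber\\
&+\frac v6(\varphi^2)^3-\frac{c}{\sqrt{ZT}}\varphi_0+\cdots\Big\},
\label{S3}
\end{align}
where $\varphi_0$ is the $\sigma$ component and
\begin{equation}
u=\frac{T\lambda_4}{Z^2},\qquad v=\frac{T^2\lambda_6}{Z^3}.
\end{equation}

The quartic coupling becomes strong at momenta $p\sim u\sim g^2T$. An operator with $n$ fields and $k$ gradients has a coefficient of order $g^{n-2}$ in units of $T$. Its dimensionless strength at $p\sim u$ is therefore
\begin{equation}
g^{n-2}\,(g^2)^{n/2+k-3}=g^{2(n+k-4)}.
\label{count}
\end{equation}
Both $n$ and $k$ are even, except for the coupling of $\mu$ to the topological baryon density, which has $n=4$ and $k=3$. Hence all operators beyond the quartic theory are suppressed at least by $g^4$. They are also irrelevant at the Wilson--Fisher fixed point, so they do not regain importance as $t\to0$.

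What remains is the three-dimensional $O(4)$ quartic theory, with all its loops. Its only ultraviolet divergence in correlation functions is an additive renormalization of $r$, which drops out when $r$ is measured from its critical value $r_c$. Its only scale is $u$. The mass term has dimension 2 and the source has dimension $5/2$, so
\begin{equation}
\xi=\frac1u\,\mathcal X(\hat t,\hat c),\qquad
\sigma_0=\sqrt{\frac{Tu}{Z}}\;\mathcal Y(\hat t,\hat c),
\label{scal}
\end{equation}
with
\begin{equation}
\hat t=\frac{r-r_c}{Zu^2},\qquad \hat c=\frac{c}{\sqrt{ZT}\,u^{5/2}} .
\end{equation}
The functions $\mathcal X$ and $\mathcal Y$ are the critical crossover functions \cite{BB,PRV} for four components. They contain no parameter of the QM model. They show $O(4)$ exponents at small arguments and mean-field exponents at large arguments.

\subsection{Temperature and mass directions}

For $\hat t$ of order one, $t$ is of order $g^4$. We may therefore evaluate $u$ and $Z$ at $T_c$ and linearize $r$. Equation~\eqref{r} gives $r-r_c=(4\pi^2y/3)T_c^2\,t$. Then $\hat t=t/t_G$ and $\hat c=m_\pi^2/m_G^2$, where
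\begin{align}
t_G&=\frac{3g^4}{\pi^2y}\,\frac{(Z-Z_t)^2}{Z^3},\label{tG}\\
m_G^2&=\frac{2^{5/2}g^6T_c^3}{M}\,\frac{(Z-Z_t)^{5/2}}{Z^{9/2}}.\label{mG}
\end{align}
The scale $t_G$ is the Ginzburg number, cf.\ \cite{HI}. The explicit factors of $T_c$ cancel in it, so it depends on $\mu$ only through $Z$.

The prefactors in Eq.~\eqref{scal} drop out of logarithmic slopes. Each effective exponent is thus a single curve in $t/t_G$ or $m_\pi/m_G$, the same for all $\mu$. Consequently
\begin{equation}
t_\beta=K_\beta\,t_G,\qquad t_\nu=K_\nu\,t_G,\qquad m_\delta=K_\delta\,m_G,
\label{windows}
\end{equation}
with relative corrections of order $1/N_c$ at any fixed point of the boundary before its end.

Each $K(\epsilon)$ marks the point at which a universal curve first crosses the edge of the tolerance band. It is finite and nonzero when $\epsilon$ is smaller than the relative gap between the $O(4)$ and mean-field exponents. We exclude values of $\epsilon$ for which the curve only touches the edge. The constants $K$ will not be needed, because they cancel when windows at different $\mu$ are compared.

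\subsection{Critical temperature}

At leading order the boundary is $r=0$. We parametrize it by $z\ge0$,
\begin{equation}
T_c=\frac{T_0}{\sqrt{1+12z^2}},\qquad \mu=2\pi zT_c ,
\label{line}
\end{equation}
and $\mu$ increases with $z$. Since $(4\pi T_0)^2=24M^2(1+x)$, Eq.~\eqref{Z} becomes
\begin{align}
Z&=1+y\Big[F(z)-\tfrac12\ln\big(24(1+x)\big)\Big],\label{Zline}\\
F(z)&=\tfrac12\ln(1+12z^2)-P(z).
\end{align}
Equations~\eqref{tG}--\eqref{Zline} give the windows along the boundary in closed form.

The two terms of $F$ vary in opposite directions. In Appendix~\ref{app:ineq} we prove that for all $z\ge0$
\begin{equation}
0<-(1+12z^2)\frac{dF}{dz^2}<6 .
\label{ineq}
\end{equation}
Hence $Z$ decreases strictly along the boundary. Using $F(0)=\gamma_E+2\ln2$ and $F(\infty)=\frac12\ln12$, it runs from
\begin{equation}
Z_0=1+y\Big[\gamma_E-\tfrac12\ln\tfrac{3(1+x)}{2}\Big]
\end{equation}
towards $Z_\infty=1-\frac y2\ln(2+2x)$.

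At $\mu=0$ both couplings are positive. Indeed, Eq.~\eqref{range} gives $Z_0>0$, and $\ln(1+x)\le x$ gives $Z_0-Z_t\ge y(\gamma_E-\frac12\ln\frac32)>0$.

The second-order line ends where $Z$ reaches $\max(Z_t,0)$. This happens at nonzero temperature. To see it, note that $\ln(2+2x)>x$ for $0\le x\le5/3$, and that $2/y\le5/3$.
\begin{itemize}
\item If $Z_t>0$, then $x<2/y$ and $Z_\infty-Z_t=\frac y2[x-\ln(2+2x)]<0$. The line ends at a TCP, where $Z=Z_t$.
\item If $Z_t\le0$, then $\ln(2+2x)\ge\ln(2+4/y)>2/y$, so $Z_\infty<0$. The line ends at a Lifshitz point, where $Z=0$.
\end{itemize}
In both cases $\lambda_6$ and the coefficient of $(\nabla^2\phi)^2$ are positive at the end point, see Appendix~\ref{app:ineq}.

\section{Critical region along the second-order phase boundary}
\label{sec:boundary}

\subsection{Temperature windows}

Differentiating Eq.~\eqref{tG} gives
\begin{equation}
\frac{d\ln t_G}{d\mu}=\Big(-\frac{dZ}{d\mu}\Big)\,\frac{Z-3Z_t}{Z\,(Z-Z_t)} .
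\label{slope}
\end{equation}
The first factor is positive for $\mu>0$ by Eq.~\eqref{ineq}, and the denominator is positive on the second-order line. The sign is that of $Z-3Z_t$, which decreases strictly. This proves our main result. At leading order in $1/N_c$, exactly one of three cases occurs.
\begin{enumerate}
\item[(a)] If $Z_0\le3Z_t$, the windows $t_\beta$ and $t_\nu$ decrease strictly with $\mu$ and vanish at the TCP.
\item[(b)] If $0<3Z_t<Z_0$, they increase strictly up to the unique point with $Z=3Z_t$, and then decrease strictly to zero at the TCP. The maximum is
\begin{equation}
\frac{t_G^{\max}}{t_G(0)}=\frac{4Z_0^3}{27Z_t(Z_0-Z_t)^2}.
\label{peak}
\end{equation}
\item[(c)] If $Z_t\le0$, that is $m_\sigma\ge2M$, they increase strictly along the whole line. At its end $t_G$ diverges as $Z^{-1}$ for $m_\sigma=2M$ and as $Z^{-3}$ for $m_\sigma>2M$.
\end{enumerate}
The meaning of the divergence is explained in Sec.~\ref{sec:LP}.

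The cases are ordered by the sigma mass, since $\partial_x(Z_0-3Z_t)=\frac y2[3-(1+x)^{-1}]>0$. For $y=1.6$ and $M=300$~MeV, case (a) ends at $m_\sigma\simeq472$~MeV and case (c) begins at $600$~MeV. Table~\ref{tab} lists some values. The sigma masses of \cite{Yin}, $408$ and $388$~MeV, fall in case (a), in line with the overall shrinking found there.

\begin{table}[t]
\caption{Values of the closed formulas for $y=1.6$ and $M=300$~MeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_\sigma$ [MeV]&$Z_t$&$Z_0$&case&$t_G^{\max}/t_G(0)$\\ \hline
408&0.538&1.234&(a)&1\\
500&0.306&1.099&(b)&1.02\\
550&0.160&1.025&(b)&1.33\\
580&0.066&0.980&(b)&2.5\\
600&0&0.950&(c)&unbounded
\end{tabular}
\end{ruledtabular}
\end{table}

The criterion is already visible at small chemical potential. Since $dF/dz^2=6-7\zeta(3)$ at $z=0$,
\begin{equation}
\frac{t_G(\mu)}{t_G(0)}=1+\frac{y\,[7\zeta(3)-6]\,(Z_0-3Z_t)}{Z_0(Z_0-Z_t)}\Big(\frac{\mu}{2\pi T_0}\Big)^2
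\end{equation}
up to terms of order $\mu^4$.

The LPA sets the gradient coefficient to one. With the same renormalized potential it gives $t_G=3\lambda_4^2/4\pi^2y$, which by Eq.~\eqref{ineq} decreases for every $m_\sigma$. It therefore misses cases (b) and (c). Even in case (a) it underestimates $t_G$ near the TCP by the factor $Z_t^{-3}$, which is about six for $m_\sigma=408$~MeV.

\subsection{Mass window}

The scale $m_G$ contains the decreasing factor $T_c^3$, so it behaves differently. From Eqs.~\eqref{mG} and \eqref{line},
\begin{equation}
\frac{d\ln m_G^2}{dz^2}=-\frac{18}{1+12z^2}-y\frac{dF}{dz^2}\Big[\frac{9}{2Z}-\frac{5}{2(Z-Z_t)}\Big].
\end{equation}
For $Z>Z_t>0$ the bracket is at most $(3-\sqrt5)^2/2Z_t$. With the upper bound in Eq.~\eqref{ineq}, it follows that $m_\delta$ decreases strictly along the whole line whenever
\begin{equation}
Z_t\ge\frac{7-3\sqrt5}{3}\,y\simeq0.097\,y .
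\end{equation}
For the parameters of Table~\ref{tab} this sufficient condition is $m_\sigma\lesssim551$~MeV. Between $472$ and $551$~MeV the temperature windows thus have a maximum while the mass window shrinks monotonically. In case (c), Eq.~\eqref{mG} shows that $m_G$ diverges together with $t_G$.

\subsection{Approach to the Lifshitz point}
\label{sec:LP}

At finite $N_c$, the divergence in case (c) means that the window acquires a larger power of $N_c$. For small $Z$ the four-gradient term takes over at $p_0\sim\sqrt Z\,T$, and we repeat the counting \eqref{count} at this scale. The quartic coupling has the strength
\begin{equation}
b=\frac{u}{p_0}\sim\frac{g^2(Z-Z_t)}{Z^{5/2}} .
\end{equation}
An operator with $n+k\ge6$ has the strength
\begin{equation}
\big(g^2Z^{-3/2}\big)^{(n-2)/2}\,Z^{(n+k-6)/2},
\end{equation}
which for $Z_t\le0$ is at most of order $b^{(n-2)/2}$. So $b$ counts the loops at the scale $p_0$ and also measures the separation between $u$ and $p_0$. Equation~\eqref{windows} remains valid as long as $b\ll1$.

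This condition is $Z\gg N_c^{-2/3}$ for $m_\sigma=2M$, and $Z\gg N_c^{-2/5}$ for $m_\sigma>2M$. Within the controlled range the windows therefore grow from order $N_c^{-2}$ to any power of $N_c$ below
\begin{equation}
N_c^{-4/3}\quad(m_\sigma=2M),\qquad N_c^{-4/5}\quad(m_\sigma>2M).
\end{equation}
In particular, for $m_\sigma=2M$ the quartic coefficient tends to zero and the critical region nevertheless widens. We make no statement about the remaining short segment with $b\gtrsim1$.

\subsection{Approach to the tricritical point}
\label{sec:TCP}

Near a TCP, $u$ is small for any $N_c$, and we can drop the large-$N_c$ limit. We assume an ordinary TCP. This means that it is governed by the Gaussian fixed point, with $Z>0$ and $v>0$, that $\partial_Tr\ne0$, and that $u$ at a fixed matching scale $k_0$ vanishes linearly along the boundary,
\begin{equation}
u_0\propto\Delta=1-\mu/\mu_{\rm TCP}.
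\end{equation}
At large $N_c$ these properties of the couplings were established above for cases (a) and (b).

Between $k_0$ and the scale at which $u$ becomes strong, the marginal coupling $v$ renormalizes $u$. For four components (Appendix~\ref{app:tri}),
\begin{equation}
k\partial_ku=\frac{8}{\pi^2}uv+O(uv^2),\quad
k\partial_kv=\frac{17}{\pi^2}v^2+O(v^3).
\label{flow}
\end{equation}
At leading order the solution is
\begin{equation}
\frac{v(k)}{v_0}=\Big[1+\frac{17v_0}{\pi^2}\ln\frac{k_0}{k}\Big]^{-1},\quad
\frac{u(k)}{u_0}=\Big[\frac{v(k)}{v_0}\Big]^{8/17}.
\label{run}
\end{equation}
The anomalous dimensions of $\varphi$ and $\varphi^2$ are of order $v^2$. Their integrals over $\ln k$ converge, so they only change constant factors. The term of order $u^2$ in the flow of $r$ only shifts $r_c$.

Define $k_G$ by $u(k_G)=k_G$, and let $L=\ln(1/\Delta)$. Then
\begin{equation}
k_G\propto\Delta\,L^{-8/17}\big[1+O(\ln L/L)\big],
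\end{equation}
where the error includes the higher orders in Eq.~\eqref{flow}. At this scale $v\simeq\pi^2/17L$ tends to zero. The theory at and below $k_G$ is again the quartic theory, up to corrections of order $1/L$. Equations~\eqref{scal} and \eqref{windows} thus hold with $u\to k_G$ and the same constants $K$. Changing $T$ across the window changes $u_0$ only by $O(\Delta^2)$, which is negligible. We obtain
\begin{align}
t_{\beta,\nu}&=K_{\beta,\nu}\,A_t\,\Delta^2L^{-16/17}\big[1+O(\ln L/L)\big],\label{closet}\\
m_\delta&=K_\delta\,A_m\,\Delta^{5/4}L^{-10/17}\big[1+O(\ln L/L)\big],\label{closem}
\end{align}
with nonuniversal constants $A_t$ and $A_m$.

All three windows vanish at the TCP, as suggested in \cite{Yin} and as expected from the Ginzburg criterion \cite{HI}. The ratio $t_\beta/t_\nu$ tends to the universal number $K_\beta/K_\nu$, and $m_\delta^8/t_\nu^5$ tends to a constant. Both statements can be tested without locating the TCP. At large $N_c$ one has $v_0=O(g^4)$, so by Eq.~\eqref{run} the logarithms affect Eqs.~\eqref{tG} and \eqref{mG} only exponentially close to the TCP.

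\section{Subleading scaling corrections}
\label{sec:sub}

The NLO fits of \cite{Braun,Yin} include the leading Wegner correction \cite{Wegner}. They multiply the power laws by $1+a_t|t|^{\theta_t}$, $1+a_{\xi}t^{\theta_t}$ and $1+a_mm_\pi^{2\theta_H}$, where $\theta_t=\nu\omega$, $\theta_H=\nu\omega/\beta\delta$, and $\omega$ is the leading correction exponent. Expanding Eq.~\eqref{scal} at small arguments gives the full density dependence of these amplitudes,
\begin{equation}
a_t=\hat a_t\,t_G^{-\theta_t},\quad
a_\xi=\hat a_\xi\,t_G^{-\theta_t},\quad
a_m=\hat a_m\,m_G^{-2\theta_H},
\label{amps}
\end{equation}
with universal $\hat a_t$, $\hat a_\xi$ and $\hat a_m$. The same reasoning applies to each higher correction.

Consider a fit with any fixed number of correction terms and free amplitudes, carried out on logarithms of the data over intervals of fixed width in $\ln|t|$ or $\ln m_\pi$. By Eq.~\eqref{scal}, changing $\mu$ only translates the data along the two logarithmic axes. The amplitudes absorb this translation. The fitted exponent is therefore again a function of $t/t_G$ or $m_\pi/m_G$ alone. A higher-order fit changes the constants $K$, but it leaves the three cases, the position and relative height of the maximum, and Eqs.~\eqref{closet} and \eqref{closem} unchanged. This extends the agreement between LO and NLO observed in \cite{Yin} to all orders.

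Reference~\cite{Yin} also finds enlarged windows at $\mu_B\simeq400$--$500$~MeV, where the deviations of $\nu_{\rm eff}$ and $\delta_{\rm eff}$ change sign. That feature is different from the maximum in case (b). The amplitudes \eqref{amps} keep their signs along the boundary, so a sign change is an effect of finite coupling, and our limit does not describe it.

\section{Summary and conclusions}
\label{sec:sum}

We have obtained the density dependence of the $O(4)$ scaling windows of the QM model in closed form at large $N_c$. A decreasing quartic coupling narrows the critical region, and a decreasing gradient coefficient widens it. The quark loop ties the two together. As a result, the temperature windows shrink exactly where $Z<3(1-m_\sigma^2/4M^2)$.

For a light sigma meson this holds along the whole boundary, which accounts analytically for the trend reported in \cite{Yin}. For a heavier one the windows first grow, and for $m_\sigma\ge2M$ they grow by a power of $N_c$. The shrinking of the critical region at high density is thus not a consequence of two-flavor chiral symmetry alone. Whenever the line ends at an ordinary TCP, the windows close according to Eqs.~\eqref{closet} and \eqref{closem}, for any $N_c$ and any order of the fit.

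The reduction to the quartic theory rests on standard effective field theory power counting, and the global statements use the mean-field input named in Sec.~\ref{sec:model}. The classification is a leading-order result in $1/N_c$. For $N_c=3$ and $m_\sigma=408$~MeV one has $u\approx10\,T$ at $\mu=0$, so the thresholds quoted in MeV should not be read as precise predictions at physical coupling. An LPA$'$ scan in $m_\sigma$ could show how far they move. Since functional studies of QCD find that $Z$ decreases strongly with density \cite{FPR}, estimates of the critical region in QCD should include its variation.

\appendix

\section{Loop integrals}
\label{app:loops}

Let $N_q=N_cN_f$, and define the fermionic sum-integrals in dimensional regularization by
\begin{equation}
I_j(m^2)=T\sum_n\int\!\frac{d^3p}{(2\pi)^3}\,\frac{1}{[(\omega_n+i\mu)^2+\bm p^2+m^2]^j}.
\end{equation}
For a constant field with $m^2=g^2\phi^2$, the quark determinant contributes $\partial\Omega/\partial m^2=-2N_qI_1(m^2)$ to the potential $\Omega$.

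The quark loop adds $-4N_qg^2I_1+2N_qg^2\bm p^2B(\bm p)$ to the static pion two-point function. With a Feynman parameter, the bubble is
\begin{align}
B(\bm p)&=\int_0^1ds\,I_2\big(m^2+s(1-s)\bm p^2\big)\nonumber\\
&=I_2-\tfrac13\bm p^2I_3+\cdots .
\label{bubble}
\end{align}
Using $\partial I_j/\partial m^2=-jI_{j+1}$ and expanding at $m=0$, we find
\begin{align}
r&=r_b-4N_qg^2I_1(0),& Z&=Z_b+2N_qg^2I_2(0),\nonumber\\
\lambda_4&=\lambda_b+4N_qg^4I_2(0),& \lambda_6&=-4N_qg^6I_3(0).
\label{coef}
\end{align}

Let $I_j^{\rm v}$ denote $I_j(M^2)$ in the vacuum. The renormalization conditions are
\begin{align}
0&=r_b+\lambda_bf^2-4N_qg^2I_1^{\rm v},\nonumber\\
1&=Z_b+2N_qg^2I_2^{\rm v},\nonumber\\
m_\sigma^2&=2f^2\big(\lambda_b+4N_qg^4I_2^{\rm v}\big).
\end{align}
We need the standard integrals (see, e.g., \cite{Vuorinen} for the thermal ones)
\begin{align}
I_1^{\rm v}+M^2I_2^{\rm v}&=-\frac{M^2}{16\pi^2},\nonumber\\
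I_1(0)&=-\frac{T^2}{24}-\frac{\mu^2}{8\pi^2},\nonumber\\
I_2(0)-I_2^{\rm v}&=\frac1{8\pi^2}\Big[\ln\frac{M}{4\pi T}-P(z)\Big],\nonumber\\
I_3(0)&=\frac{P''(z)}{256\pi^4T^2}.
\end{align}
Eliminating the bare parameters from Eq.~\eqref{coef} gives Eqs.~\eqref{r}--\eqref{l6}. By Eq.~\eqref{bubble}, the coefficient of $\bm p^4$ has the same sign as $\lambda_6$.

At $\mu=0$, $I_3(m^2)$ is positive for all $m$. Then $\partial\Omega/\partial\phi^2$ is concave in $\phi^2$, and $B(\bm p)$ decreases with $|\bm p|$. At $T_c$, therefore, neither a second minimum nor a zero of the two-point function occurs below the ultraviolet instabilities. By continuity, the transition remains continuous and homogeneous for small $\mu$.

\section{Inequalities along the phase boundary}
\label{app:ineq}

Put $X=z^2$ and $a_n=n+\frac12$. The series for $\psi$ gives
\begin{align}
P(z)&=P(0)+\sum_{n\ge0}\frac{X}{a_n(a_n^2+X)},\label{series}\\
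S(X)&\equiv\frac{dP}{dX}=\sum_{n\ge0}h(a_n),\quad h(a)=\frac{a}{(a^2+X)^2}.
\end{align}
Equation~\eqref{ineq} is equivalent to $6<(1+12X)S<12$.

\emph{Lower bound.} For $X\le\frac12$ we keep only the first term, $h(a_0)=8/(1+4X)^2$. This suffices because
\begin{equation}
8(1+12X)-6(1+4X)^2=2+48X(1-2X)>0 .
\end{equation}

For $X\ge\frac12$ we use the representation
\begin{equation}
P(z)=\int_{-\infty}^\infty ds\,w(s-z)\ln|s|,\quad w(s)=\frac{\pi}{2\cosh^2\pi s}.
\end{equation}
It is the real part of the classical formula $\psi(a+\frac12)=\int ds\,w(s)\ln(a+is)$ at $a=iz+0^+$. The function $o(s)=w(s-z)-w(s+z)$ is positive for $s>0$, and
\begin{gather}
\int_0^\infty\frac{o(s)}{s}\,ds=P'(z),\qquad\int_0^\infty s\,o(s)\,ds=z,\nonumber\\
\int_0^\infty o(s)\,ds=\tanh\pi z .
\end{gather}
The Cauchy--Schwarz inequality gives $zP'(z)\ge\tanh^2\pi z$, that is, $S\ge\tanh^2(\pi z)/2X$. This exceeds $6/(1+12X)$ if $\sinh^2\pi z>12X$. For $X\ge\frac12$,
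\begin{equation}
\sinh^2\pi z\ge\pi^2X\,(1+\pi^2/12)^2>12X,
\end{equation}
which proves the lower bound.

\emph{Upper bound.} We have
\begin{equation}
h'=\frac{X-3a^2}{(a^2+X)^3},\qquad h''=\frac{12a(a^2-X)}{(a^2+X)^4}.
\end{equation}
Let $X\le\frac12$. The first term obeys $(1+12X)h(a_0)\le9$, since $9(1+4X)^2-8(1+12X)=(1-12X)^2$. The function $h$ is convex for $a\ge1$, so the remaining terms sum to at most $\int_1^\infty h\,da=1/(2+2X)$. Hence $(1+12X)S\le9+\frac73<12$.

Let $X\ge\frac12$. The error of the midpoint rule is
\begin{equation}
\int_0^\infty h\,da-S=\int_0^\infty\kappa(a)\,h''(a)\,da,
\end{equation}
where $\kappa(a)$ is half the squared distance from $a$ to the nearest integer. Thus $0\le\kappa\le\frac18$. The negative part of $h''$ has total weight $h'(0)-h'(\sqrt X)=5/4X^2$. It follows that $S\le1/(2X)+5/(32X^2)$, and
\begin{equation}
(1+12X)S\le6+\frac{19}{8X}+\frac{5}{32X^2}\le\frac{91}{8}<12 .
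\end{equation}
This completes the proof of Eq.~\eqref{ineq}.

\emph{Stability at the end point.} By Eq.~\eqref{Zline}, $F=\frac12\ln(24+24x)-x/2$ at the TCP, and $F=\frac12\ln(24+24x)-1/y$ at the Lifshitz point. In the range \eqref{range}, both values are at most $\frac12\ln24<1.59$. On the other hand, Eq.~\eqref{series} gives
\begin{equation}
F(\tfrac13)>\gamma_E+2\ln2+\tfrac12\ln\tfrac73-\tfrac8{13}-\tfrac{7\zeta(3)-8}{9}>1.72 .
\end{equation}
Since $F$ decreases, the end point has $z>\frac13$. The function $P''$ is negative beyond its only positive zero, $z\simeq0.304$, which is familiar as the tricritical ratio $\mu/T\simeq1.91$ of the Gross--Neveu model \cite{Thies}. Thus $\lambda_6>0$ at the end point.

\section{Tricritical flow}
\label{app:tri}

For completeness we recall how the known coefficients \cite{SAS,LS} in Eq.~\eqref{flow} arise. In three dimensions the first logarithm in the effective potential comes from the sunset diagram. It equals $-\frac1{12}V_{abc}V_{abc}\ln(k_0/k)/16\pi^2$, where $V_{abc}$ is the third field derivative of the potential. Therefore
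\begin{equation}
k\partial_kV=\frac{V_{abc}V_{abc}}{192\pi^2}.
\end{equation}
For $N$ components and the potential of Eq.~\eqref{S3},
\begin{align}
V_{abc}={}&(2u+4v\varphi^2)(\delta_{ab}\varphi_c+\delta_{bc}\varphi_a+\delta_{ca}\varphi_b)\nonumber\\
&+8v\,\varphi_a\varphi_b\varphi_c,\\
V_{abc}V_{abc}={}&12(N+2)u^2\varphi^2+48(N+4)uv\,(\varphi^2)^2\nonumber\\
&+16(3N+22)v^2(\varphi^2)^3 .
\end{align}
Comparing coefficients gives $k\partial_ku=(N+4)uv/\pi^2$ and $k\partial_kv=(3N+22)v^2/2\pi^2$. Setting $N=4$ yields Eq.~\eqref{flow}.

\end{document}
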